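\documentclass[a4paper]{article}

\usepackage{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{amsthm}
\usepackage{indentfirst}
\usepackage{cite}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\calL}{\mathcal L}
\newcommand{\Sch}{\mathcal S}
\newcommand{\FA}{\mathcal F}
\newcommand{\en}{\mathbf e}
\newcommand{\dd}{\,d}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\newcommand{\ind}{\mathbf 1}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\sloc}{\mathrm{sloc}}
\newcommand{\ee}{\varepsilon}

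\begin{document}

\title{A short proof of the sharp multiplier theorem on the Engel group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Han and Yang showed that the Mihlin--H\"ormander threshold of the standard sub-Laplacian on the Engel group equals $2$. We give a short proof of their theorem, including the weak type $(1,1)$ bound under a local $H^s$ condition for every $s>2$. It uses no information about eigenvalues or eigenfunctions of quartic oscillators. Two applications of the local energy identity confine a frequency-localized wave to a box, and the Cauchy--Schwarz inequality on this box gives the kernel bound. The same argument recovers their weighted kernel estimate and adds its boundary case.
\end{abstract}

\section{Introduction and main results}\label{Sec1}
Every bounded Borel function $F$ of a nonnegative self-adjoint operator $\calL$ is bounded on $L^2$. The multiplier problem asks how smooth $F$ must be for $F(\calL)$ to be bounded on other $L^p$ spaces. Smoothness is measured by
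\begin{equation}\label{eq1.1}
\norm F_{H^s,\sloc}=\sup_{r>0}\norm{\chi(\cdot)F(r\cdot)}_{H^s(\R)},
\end{equation}
where $H^s$ is the $L^2$ Sobolev space and $0\ne\chi\in C_c^\infty((0,\infty))$ is a cutoff whose choice affects only constants. The threshold $\varsigma(\calL)$ is the infimum of the $s\ge0$ for which $\norm{F(\calL)}_{L^p\to L^p}\le C_p\norm F_{H^s,\sloc}$ for all $1<p<\infty$ and all bounded Borel $F$. For the Laplacian on $\R^d$, every $s>d/2$ is admissible by the Mihlin--H\"ormander theorem~\cite{Hor}.

A sub-Laplacian on a stratified group of topological dimension $d$ and homogeneous dimension $Q$ satisfies
\[
\frac d2\le\varsigma(\calL)\le\frac Q2.
\]
The upper bound is due to Christ~\cite{Chr} and to Mauceri and Meda~\cite{MauMed}, and the lower bound to Martini, M\"uller and Nicolussi Golo~\cite{MMN}. Hebisch~\cite{Heb} and M\"uller and Stein~\cite{MS} found that $d/2$ is the correct value on Heisenberg groups. The same is now known for several other families of step two; see, for example, \cite{MarHR,MMnew}.

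The Engel group $G$ has step three. Its Lie algebra is spanned by $X,Y,Z,W$, the nonzero brackets being $[X,Y]=Z$ and $[X,Z]=W$, and its standard sub-Laplacian is $\calL=-X^2-Y^2$. Here $d=4$ and $Q=7$. Han and Yang~\cite[Theorem 1.1]{HY} recently proved the following result.

\begin{theorem}\label{Thm1.1}
Let $s>2$ and $1<p<\infty$. For all bounded Borel functions $F:[0,\infty)\to\C$,
\[
\norm{F(\calL)}_{L^1(G)\to L^{1,\infty}(G)}\le C_{s,\chi}\norm F_{H^s,\sloc},
\qquad
\norm{F(\calL)}_{L^p(G)\to L^p(G)}\le C_{p,s,\chi}\norm F_{H^s,\sloc}.
\]
The threshold is $\varsigma(\calL)=2$.
\end{theorem}

Their proof, the only earlier one that we know, differentiates the functional calculus of the quartic oscillators $-\partial_x^2+(\eta+\zeta x+\lambda x^2/2)^2$ with respect to $\zeta$ and $\lambda$. It requires eigenvalue counts near critical energies, a calculus of divided differences, the gap estimates of Dall'Ara and Martini~\cite{DM}, and a tunnelling analysis with parameter derivatives as one of the two wells moves off to infinity. We give a proof that needs none of these. We quote three results, all of which are also used in~\cite{HY}: Hulanicki's theorem on Schwartz kernels, the Calder\'on--Zygmund theorem, and, only for the inequality $\varsigma(\calL)\ge2$, the general lower bound of~\cite{MMN}. Like~\cite{HY}, we do not treat the endpoint $s=2$.

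The argument also gives the second main result of~\cite{HY}. In the coordinates $(x,y,z,w)=\exp(yY+zZ+wW)\exp(xX)$, let $\rho=|x|+|y|+|z|^{1/2}+|w|^{1/3}$. Write $\br v=1+|v|$, and let $K_F$ be the convolution kernel of $F(\calL)$.

\begin{theorem}\label{Thm1.2}
Let $\alpha,\beta,\gamma\ge0$ satisfy $\beta+2\gamma\le3/2$, and let $s>\alpha+\beta+\gamma$. If $F\in H^s(\R)$ is supported in a compact interval $J\subset(0,\infty)$, then
\[
\norm{\br\rho^\alpha\br z^\beta\br w^\gamma K_F}_2\le C_{J,\alpha,\beta,\gamma,s}\norm F_{H^s}.
\]
\end{theorem}

For $\beta+2\gamma<3/2$ this is \cite[Theorem 1.2]{HY}. Here it is a by-product and is not needed for Theorem~\ref{Thm1.1}.

The exponent $2$ arises as follows. Consider the part of $K_F$ that is a superposition of waves travelling for time at most $R$. Localize it to $|\zeta|+|\lambda|^{1/2}\asymp h$, where $\zeta,\lambda$ are dual to $z,w$. Only the range $1/R\le h\le1$ has to be subdivided.
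\begin{enumerate}[label=(\roman*),leftmargin=3em]
\item By scaling, the localized piece has $L^2$ norm $O(h^{3/2}\norm F_2)$.
\item On each side of the origin, at a distance slightly larger than $1/h$, the polynomial $\eta+\zeta x+\lambda x^2/2$ is large on some interval. Almost no energy flows through these two intervals, so the wave stays in the slab $|x|\lesssim1/h$. It does not matter whether there is a second well, or where it lies.
\item In this slab the coordinates $y,z,w$ move with speeds $O(1)$, $O(1/h)$ and $O(1/h^2)$. The wave therefore stays in a box with sides $1/h$, $R$, $R/h$ and $R/h^2$.
\end{enumerate}
The box has volume $R^3h^{-4}$. Up to a factor $R^\ee$, the $L^1$ norm of the piece is thus at most
\[
(R^3h^{-4})^{1/2}\,h^{3/2}\norm F_2=R^{3/2}h^{-1/2}\norm F_2\le R^2\norm F_2.
\]

Several ingredients come from earlier work. The coordinates, the anisotropic localization and the bound in (i) appear in~\cite{HY}, where (i) is obtained by averaging over dilations. That paper also shows, through Agmon estimates, that a distant well contributes negligibly. The scheme of truncating the frequency in the higher layer, locating the truncated kernel in a smaller box and applying H\"older's inequality follows Niedorf's work on Grushin operators and Heisenberg type groups~\cite{NieG,NieH}, which builds on~\cite{MMGr} and relies on Hermite and Laguerre expansions. The use of subelliptic bounds on the potential to localize in the first layer goes back to Hebisch~\cite{Heb}. The synthesis of multipliers from waves and the finite speed of propagation are classical~\cite{CGT,Mel}. Our contribution is to obtain the box directly from the energy identity, in steps (ii) and (iii).

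Section~\ref{Sec2} fixes notation and proves (i). Section~\ref{Sec3} contains the two energy estimates. In Section~\ref{Sec4} we turn them into kernel bounds and obtain Theorem~\ref{Thm1.2}, and Section~\ref{Sec5} completes the proof of Theorem~\ref{Thm1.1}.

\section{Fourier reduction and a localized Plancherel estimate}\label{Sec2}
The letters $C$ and $c$ stand for positive constants whose values may vary, and $N$ is an arbitrary positive integer.

\subsection{Coordinates and kernels}
We identify $G$ with $\R^4$, equipped with Lebesgue measure and the product
\[
(x,y,z,w)(x',y',z',w')=\bigl(x+x',\ y+y',\ z+z'+xy',\ w+w'+xz'+\tfrac12x^2y'\bigr).
\]
The generators are the left-invariant, divergence-free vector fields
\[
X=\partial_x,\qquad Y=\partial_y+x\partial_z+\tfrac12x^2\partial_w.
\]
The maps $\delta_r(x,y,z,w)=(rx,ry,r^2z,r^3w)$ are automorphisms with Jacobian $r^7$. Convolution is defined by $(f*K)(g)=\int f(a)K(a^{-1}g)\dd a$.

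Hulanicki's theorem~\cite{Hul} says that if $F\in\Sch(\R)$, then $F(\calL)f=f*K_F$ with $K_F\in\Sch(G)=\Sch(\R^4)$. The map $F\mapsto K_F$ between these spaces is continuous by the closed graph theorem. If $F$ is only bounded, Borel and compactly supported, left invariance shows that $F(\calL)$ has the kernel
\begin{equation}\label{eq2.1}
K_F=F(\calL)K_\psi\in L^2(G),\qquad\text{where }\psi\in C_c^\infty(\R)\text{ equals one on }\supp F.
\end{equation}
Since $\calL$ is homogeneous of degree two,
\begin{equation}\label{eq2.2}
K_{F(r^{-2}\cdot)}=r^7K_F\circ\delta_r,\qquad r>0.
\end{equation}

Let $\FA$ be the Euclidean Fourier transform in $(y,z,w)$, with dual variable $\theta=(\eta,\zeta,\lambda)$. It commutes with $X$ and turns $Y$ into multiplication by $ip_\theta(x)$, where
\[
p_\theta(x)=\eta+\zeta x+\tfrac12\lambda x^2.
\]
Euclidean translations in $(y,z,w)$ are left translations of $G$. Hence bounded Fourier multipliers in $\theta$ commute with all bounded functions of $\calL$.

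\subsection{The Plancherel estimate}
For $0<h<\infty$, let $P_h$ be the Fourier projection onto $\{|\zeta|\le h,\ |\lambda|\le h^2\}$. Let $P_\infty$ be the identity.

\begin{lemma}\label{Lem2.1}
If $F$ is a bounded Borel function supported in $[a,b]\subset(0,\infty)$, then
\[
\norm{P_hK_F}_2\le C_{a,b}\min\{h,1\}^{3/2}\norm F_2,\qquad0<h\le\infty.
\]
Moreover, $\ind_B(\calL)=0$ whenever the Borel set $B\subset[0,\infty)$ has Lebesgue measure zero.
\end{lemma}
\begin{proof}
Take $\psi\in C_c^\infty(\R)$ equal to one on $[0,b]$, and let $\mu_h$ be the spectral measure of $\calL$ associated with the vector $P_hK_\psi$. Its total mass is at most $C\min\{h,1\}^3$, because $\FA K_\psi$ is a Schwartz function. By \eqref{eq2.1},
\[
\norm{P_hK_F}_2^2=\int|F|^2\dd\mu_h\qquad\text{if }\supp F\subset[0,b].
\]
In particular, $\mathcal N_h(E):=\norm{P_hK_{\ind_{[0,E]}}}_2^2$ equals $\mu_h([0,E])$ for $E\le b$. The quantity $\mathcal N_h(E)$ is nondecreasing in $h$, and $P_{rh}(f\circ\delta_r)=(P_hf)\circ\delta_r$. So \eqref{eq2.2} gives
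\[
\mathcal N_h(r^2E)\le\mathcal N_{rh}(r^2E)=r^7\mathcal N_h(E),\qquad r\ge1.
\]
For $a/2\le E<E'\le b$ it follows that
\[
\mu_h((E,E'])\le\bigl((E'/E)^{7/2}-1\bigr)\mathcal N_h(E)\le C\min\{h,1\}^3(E'-E).
\]
Thus $d\mu_h\le C\min\{h,1\}^3\dd E$ on $[a,b]$, which proves the estimate.

The case $h=\infty$ shows that $\ind_B(\calL)=0$ for null sets $B\subset[a,b]$, and hence for null sets $B\subset(0,\infty)$. Finally, if $f\in L^2$ and $\calL f=0$, then $\norm{Xf}_2^2+\norm{Yf}_2^2=0$. So $f$ is independent of $x$ and must vanish. Therefore $\ind_{\{0\}}(\calL)=0$.
\end{proof}

As usual, the case $h=\infty$ is used to define $K_F$ by continuity for all $F\in L^2$ with compact support in $(0,\infty)$.

\section{Energy estimates for localized waves}\label{Sec3}
Fix $\psi\in C_c^\infty((0,\infty))$ and put $k=K_\psi$. In this section and the next,
\[
R\in\{2,4,8,\ldots\},\qquad h\in\mathcal D_R=\{1,\tfrac12,\tfrac14,\ldots,\tfrac1R\}.
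\]
Constants may depend on $\psi$, but never on $R$ or $h$.

\subsection{The localized waves}
Choose a smooth $\varphi:\R^2\to[0,1]$ that equals one on $[-1,1]^2$ and is supported in $[-2,2]^2$. With $\varphi_h(\zeta,\lambda)=\varphi(\zeta/h,\lambda/h^2)$, set
\[
\vartheta_1=1-\varphi_{1/2},\qquad
\vartheta_h=\varphi_h-\varphi_{h/2}\quad(1/R<h<1),\qquad
\vartheta_{1/R}=\varphi_{1/R}.
\]
Define $k_h\in\Sch(G)$ by $\FA k_h=\vartheta_h\FA k$, suppressing the dependence on $R$. Then $k=\sum_{h\in\mathcal D_R}k_h$. Since $|\vartheta_h|\le1$, Lemma~\ref{Lem2.1} gives
\begin{equation}\label{eq3.1}
\norm{m(\sqrt\calL)k_h}_2\le Ch^{3/2}\norm m_2
\end{equation}
for bounded Borel $m\in L^2(\R)$. Here the lemma is applied to $F(E)=m(\sqrt E)\psi(E)$, with $P_{2h}$ if $h<1$ and with $P_\infty$ if $h=1$.

Each derivative $(h\partial_\zeta)^i(h^2\partial_\lambda)^j\vartheta_h$ is bounded uniformly in $h\le1$. By Plancherel's theorem, the product of $k_h$ with any fixed polynomial in $x,y,hz,h^2w$ is therefore uniformly bounded in $L^2$. Consequently,
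\begin{equation}\label{eq3.2}
\int_{|x|+|y|+h|z|+h^2|w|\ge r}|k_h|^2\le C_Nr^{-N},\qquad r>0.
\end{equation}

We study the following wave and its energy density:
\[
u(t)=\frac{\sin(t\sqrt\calL)}{\sqrt\calL}\,k_h,\qquad
\en(t)=|u_t|^2+|Xu|^2+|Yu|^2.
\]
The function $u(t)$ is obtained by applying the Fourier multiplier $\vartheta_h$ to the kernel associated with $\psi(E)\sin(t\sqrt E)/\sqrt E$. Thus $t\mapsto u(t)$ is smooth with values in $\Sch(G)$, which justifies all differentiations and integrations by parts below. We have
\[
u_{tt}=X^2u+Y^2u,\qquad u_t=\cos(t\sqrt\calL)k_h,\qquad \en(0)=|k_h|^2.
\]
Moreover, uniformly in $t$,
\begin{equation}\label{eq3.3}
\norm{Xu}_2\le C,\qquad\norm{Y^Nu_t}_2\le C_N.
\end{equation}
The first bound holds because $\int\en(t)=\norm{k_h}_2^2\le\norm k_2^2$. For the second, take $\psi_1\in C_c^\infty(\R)$ equal to one on $\supp\psi$. Then $u_t=u_t*K_{\psi_1}$, so $Y^Nu_t=u_t*Y^NK_{\psi_1}$, and Young's inequality applies.

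\subsection{Confinement to a slab}
\begin{lemma}\label{Lem3.1}
If $h>1/R$, $r\ge1$ and $0\le t\le R$, then
\[
\int_{|x|\ge r/h}\en(t)\le C_NR\,r^{-N}.
\]
\end{lemma}
\begin{proof}
Put $A=r/h\ge r$. For fixed $\theta$, the function $v(t,x)=\FA u(t)(x,\theta)$ solves $v_{tt}=v_{xx}-p_\theta^2v$. Hence
\begin{equation}\label{eq3.4}
\partial_t\en_\theta=2\,\partial_x\operatorname{Re}(\overline{v_t}\,v_x),
\qquad\text{where }\en_\theta=|v_t|^2+|v_x|^2+|p_\theta v|^2.
\end{equation}
Since $h>1/R$, the cutoff $\vartheta_h$ vanishes when $|\zeta|\le h/2$ and $|\lambda|\le h^2/4$, and for these $\theta$ we have $v=0$. For every other $\theta$, the polynomial
\[
q(\xi)=p_\theta(A\xi)=\eta+\zeta A\,\xi+\tfrac12\lambda A^2\xi^2
\]
has a coefficient of modulus at least $r/8$.

All norms on the space of polynomials of degree at most two are equivalent. So $B=\max_{[1/2,1]}|q|$ satisfies $B\ge cr$ and $\max_{[1/2,1]}|q'|\le CB$, with absolute constants. It follows that $|q|\ge B/2$ on a subinterval of $[1/2,1]$ of length $c$. The same reasoning applies to $q(-\xi)$. We obtain intervals $I_+\subset[A/2,A]$ and $I_-\subset[-A,-A/2]$, of length $cA\ge c$, on which $|p_\theta|\ge cr$.

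Let $\omega(x)$ be the continuous function that equals $0$ between $I_-$ and $I_+$, equals $1$ beyond them, and is affine on each of them. Its derivative is bounded by $C$ and supported where $|p_\theta|\ge cr$. Thus
\[
\ind_{\{|x|\ge A\}}\le\omega\le\ind_{\{|x|\ge r/2\}},\qquad|\omega'|\le C_Nr^{-N}|p_\theta|^N.
\]
Multiplying \eqref{eq3.4} by $\omega$ and integrating by parts, we find
\[
\int_{|x|\ge A}\en_\theta(t)\dd x
\le\int_{|x|\ge r/2}\en_\theta(0)\dd x
+C_Nr^{-N}\int_0^t\!\!\int_\R|p_\theta^Nv_t|\,|v_x|\dd x\dd t'.
\]
This inequality holds for every $\theta$ and no longer involves $\omega$. Integrate it in $\theta$. Plancherel's theorem and the Cauchy--Schwarz inequality give
\[
\int_{|x|\ge A}\en(t)\le\int_{|x|\ge r/2}|k_h|^2+C_Nr^{-N}\int_0^t\norm{Y^Nu_t}_2\norm{Xu}_2\dd t'.
\]
The lemma now follows from \eqref{eq3.2} and \eqref{eq3.3}.
\end{proof}

\subsection{Confinement to a box}
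The box described in the introduction is the unit ball of the gauge
\[
\rho_{R,h}=\max\Bigl\{h|x|,\ \frac{|y|}R,\ \Bigl(\frac{h|z|}R\Bigr)^{1/2},\ \Bigl(\frac{h^2|w|}R\Bigr)^{1/3}\Bigr\}.
\]

\begin{lemma}\label{Lem3.2}
If $h\in\mathcal D_R$, $r\ge3$ and $0\le t\le R$, then
\[
\int_{\rho_{R,h}\ge r}\en(t)\le C_NR^3r^{-N}.
\]
\end{lemma}
\begin{proof}
Put $A=r/h$, $T=rR$ and $\Phi=\max\{|x|,|y|,|z|/A,|w|/A^2\}$. Then
\[
\{\rho_{R,h}\ge r\}\subset\{|x|\ge A\}\cup\{\Phi\ge T\}.
\]
If $h>1/R$, Lemma~\ref{Lem3.1} handles the first set on the right. If $h=1/R$, then $A=T$ and the first set is contained in the second. It remains to estimate the energy in $\{\Phi\ge T\}$.

Write $\nabla=(X,Y)$. The function $\Phi$ is Lipschitz, and the formulas for $X$ and $Y$ give
\begin{equation}\label{eq3.5}
|\nabla\Phi|\le\max\{1,\ |x|/A,\ x^2/(2A^2)\}\quad\text{almost everywhere}.
\end{equation}
Choose a smooth function $\sigma$ on $\R$ with $\sigma=0$ on $(-\infty,T/3]$, $\sigma=1$ on $[2T/3,\infty)$ and $0\le\sigma'\le C/T$. Set
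\[
\mathcal E(t)=\int_G\sigma(\Phi-t)\,\en(t).
\]
Since $t\le R\le T/3$, we have $\int_{\Phi\ge T}\en(t)\le\mathcal E(t)$. Since $\Phi\le|x|+|y|+h|z|+h^2|w|$ and $T\ge r$, estimate \eqref{eq3.2} gives $\mathcal E(0)\le C_Nr^{-N}$.

The wave equation implies $\partial_t\en=2\operatorname{Re}\bigl(X(\overline{u_t}Xu)+Y(\overline{u_t}Yu)\bigr)$. Integrating by parts and using $2|u_t||\nabla u|\le\en$, we obtain
\[
\mathcal E'(t)=-\int_G\sigma'(\Phi-t)\bigl(\en+2\operatorname{Re}(\overline{u_t}\,\nabla\Phi\cdot\nabla u)\bigr)
\le\int_G\sigma'(\Phi-t)\bigl(|\nabla\Phi|-1\bigr)\en.
\]
By \eqref{eq3.5}, the last integrand is nonpositive where $|x|\le A$. On the support of $\sigma'(\Phi-t)$ we have $|x|\le\Phi\le T\le RA$, so $|\nabla\Phi|\le R^2$ there. Therefore
\[
\mathcal E'(t)\le\frac{CR^2}T\int_{A<|x|\le T}\en(t).
\]
This integral vanishes if $h=1/R$. Otherwise it is at most $C_NRr^{-N}$ by Lemma~\ref{Lem3.1}. Integration over $[0,t]\subset[0,T]$ yields $\mathcal E(t)\le C_NR^3r^{-N}$.
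\end{proof}

\section{Weighted kernel estimates}\label{Sec4}
The power of $R$ in Lemma~\ref{Lem3.2} does not depend on $N$, so H\"older's inequality reduces it to $R^\ee$.

\begin{proposition}\label{Prop4.1}
Let $m\in L^2(\R)$ be even, with $\supp\widehat m\subset[-R,R]$. For $h\in\mathcal D_R$, $M\ge0$ and $0<\ee<1$,
\[
\norm{\br{\rho_{R,h}}^Mm(\sqrt\calL)k_h}_2\le C_{M,\ee}R^\ee h^{3/2}\norm m_2.
\]
\end{proposition}
\begin{proof}
Put $M'=4M/\ee$. We have $|\cos(t\sqrt\calL)k_h|^2\le\en(|t|)$ and $\int\en\le C$. Summing Lemma~\ref{Lem3.2} over $r=3\cdot2^j$, $j\ge0$, with $N>2M'$, gives
\[
\norm{\br{\rho_{R,h}}^{M'}\cos(t\sqrt\calL)k_h}_2\le CR^{3/2},\qquad|t|\le R.
\]
By Fourier inversion,
\[
f:=m(\sqrt\calL)k_h=\frac1{2\pi}\int_{-R}^R\widehat m(t)\cos(t\sqrt\calL)k_h\dd t.
\]
Since $\norm{\widehat m}_1\le CR^{1/2}\norm m_2$ and $h\ge1/R$, it follows that
\[
\norm{\br{\rho_{R,h}}^{M'}f}_2\le CR^2\norm m_2\le CR^4h^{3/2}\norm m_2.
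\]
Insert this bound and \eqref{eq3.1} into H\"older's inequality
\[
\norm{\br{\rho_{R,h}}^Mf}_2\le\norm f_2^{1-\ee/4}\,\norm{\br{\rho_{R,h}}^{M'}f}_2^{\ee/4}.\qedhere
\]
\end{proof}

Now let $s\ge0$, and let $F\in H^s(\R)$ be supported in a compact interval $J\subset(0,\infty)$. Take the function $\psi$ of Section~\ref{Sec3} equal to one on $J$. The even function $m(\xi)=F(\xi^2)$ satisfies $\norm m_{H^s}\le C\norm F_{H^s}$. Write $m=\sum_Rm_R$, where $\widehat{m_2}$ is the restriction of $\widehat m$ to $\{|t|\le2\}$ and $\widehat{m_R}$ is its restriction to $\{R/2<|t|\le R\}$ for $R=4,8,\ldots$. Then $\norm{m_R}_2\le CR^{-s}\norm F_{H^s}$, and
\begin{equation}\label{eq4.1}
K_F=\sum_Rm_R(\sqrt\calL)k=\sum_R\sum_{h\in\mathcal D_R}K_{R,h},\qquad K_{R,h}=m_R(\sqrt\calL)k_h.
\end{equation}
The sum over $R$ converges in $L^2(G)$ by Lemma~\ref{Lem2.1}. Proposition~\ref{Prop4.1} gives
\begin{equation}\label{eq4.2}
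\norm{\br{\rho_{R,h}}^MK_{R,h}}_2\le CR^{\ee-s}h^{3/2}\norm F_{H^s}.
\end{equation}
From the definition of $\rho_{R,h}$ and $1/R\le h\le1$ we also read off
\begin{equation}\label{eq4.3}
\br\rho\le4R\br{\rho_{R,h}},\qquad
\br z\le Rh^{-1}\br{\rho_{R,h}}^2,\qquad
\br w\le Rh^{-2}\br{\rho_{R,h}}^3.
\end{equation}

\begin{corollary}\label{Cor4.2}
Let $s>2$ and $0\le\tau<s-2$. If $F\in H^s(\R)$ is supported in $J$, then
\[
\norm{\br\rho^\tau K_F}_1\le C_{J,s,\tau}\norm F_{H^s}.
\]
\end{corollary}
\begin{proof}
The set $\{\rho_{R,h}<r\}$ has measure $16r^7R^3h^{-4}$, so $\norm{\br{\rho_{R,h}}^{-4}}_2=CR^{3/2}h^{-2}$. By \eqref{eq4.3}, the Cauchy--Schwarz inequality, and \eqref{eq4.2} with $M=\tau+4$,
\begin{equation}\label{eq4.4}
\norm{\br\rho^\tau K_{R,h}}_1\le CR^{3/2+\tau+\ee-s}h^{-1/2}\norm F_{H^s}.
\end{equation}
The sum over $h\in\mathcal D_R$ is at most $CR^{2+\tau+\ee-s}\norm F_{H^s}$. This is summable over dyadic $R$ when $\ee<s-2-\tau$, and \eqref{eq4.1} gives the result.
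\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm1.2}]
By \eqref{eq4.3}, and \eqref{eq4.2} with $M=\alpha+2\beta+3\gamma$,
\[
\norm{\br\rho^\alpha\br z^\beta\br w^\gamma K_{R,h}}_2
\le CR^{\alpha+\beta+\gamma+\ee-s}h^{3/2-\beta-2\gamma}\norm F_{H^s}.
\]
The factor $h^{3/2-\beta-2\gamma}$ is at most one, and $\mathcal D_R$ has $1+\log_2R$ elements. Take $\ee<s-\alpha-\beta-\gamma$ and sum in \eqref{eq4.1}.
\end{proof}

\section{The multiplier theorem and sharpness}\label{Sec5}
The passage from Corollary~\ref{Cor4.2} to Theorem~\ref{Thm1.1} is standard; compare \cite{Chr,MauMed,HY}. Choose $C_0\ge1$ with $\rho(gg')\le C_0(\rho(g)+\rho(g'))$, and put
\[
\Delta(K,a)=\int_{\rho(g)>2C_0\rho(a)}|K(a^{-1}g)-K(g)|\dd g,\qquad a\in G\setminus\{0\}.
\]
We use the Calder\'on--Zygmund theorem~\cite[Chapter III]{CW} in the following form. If $K\in L^1\cap L^2$ and $Sf=f*K$, then
\begin{equation}\label{eq5.1}
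\norm S_{L^1\to L^{1,\infty}}\le C\Bigl(\norm S_{L^2\to L^2}+\sup_{a\ne0}\Delta(K,a)\Bigr).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{Thm1.1}]
Let $s>2$, fix $0<\tau<s-2$, and assume $\norm F_{H^s,\sloc}\le1$. Choose a nonnegative $\chi_0\in C_c^\infty((1/2,2))$ with $\sum_{j\in\mathbb Z}\chi_0(2^{-j}E)=1$ for $E>0$. The functions $F_j=\chi_0F(2^j\cdot)$ satisfy $\norm{F_j}_{H^s}\le C$. By Sobolev embedding, $|F|\le C$ almost everywhere. Since null sets carry no spectral measure by Lemma~\ref{Lem2.1}, the operators
\[
S_n=\sum_{|j|\le n}F_j(2^{-j}\calL)
\]
have norm at most $C$ on $L^2$ and converge strongly to $F(\calL)$.

Let $K_j=K_{F_j}$. Corollary~\ref{Cor4.2} gives $\norm{\br\rho^\tau K_j}_1\le C$. On the domain of integration defining $\Delta$, both $\rho(g)$ and $\rho(a^{-1}g)$ exceed $\rho(a)$. Hence $\Delta(K_j,a)\le C\rho(a)^{-\tau}$. Next take $k=K_\psi$ with $\psi=1$ on $[1/2,2]$. Then $K_j=k*K_j$ by \eqref{eq2.1}, so
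\[
\Delta(K_j,a)\le\norm{k(a^{-1}\cdot)-k}_1\norm{K_j}_1\le C\rho(a).
\]
The last inequality is trivial for $\rho(a)\ge1$. For $\rho(a)<1$ it follows from the mean value theorem, since $k\in\Sch(G)$ and the Euclidean norm of $a$ is at most $\rho(a)$. By \eqref{eq2.2}, the kernel $K^{(n)}$ of $S_n$ satisfies
\[
\Delta(K^{(n)},a)\le\sum_{j\in\mathbb Z}\Delta(K_j,\delta_{2^{j/2}}a)
\le C\sum_{j\in\mathbb Z}\min\bigl\{2^{j/2}\rho(a),\,(2^{j/2}\rho(a))^{-\tau}\bigr\}\le C.
\]
Thus \eqref{eq5.1} shows that the $S_n$ are of weak type $(1,1)$ uniformly in $n$. For $f\in L^1\cap L^2$, a subsequence of $S_nf$ converges almost everywhere to $F(\calL)f$, and Fatou's lemma transfers the bound to $F(\calL)$. Marcinkiewicz interpolation gives the $L^p$ bound for $1<p\le2$. The range $2<p<\infty$ follows by duality, because $F(\calL)^*=\overline F(\calL)$. In particular, $\varsigma(\calL)\le2$.

For the reverse inequality we quote \cite[Theorem 1.1(i)]{MMN}, which contains the following statement. Let $\calL$ be a sub-Laplacian on a $d$-dimensional manifold, satisfying the bracket-generating condition. If, for each $1<p<\infty$,
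\[
\norm{F(\calL)}_{L^p\to L^p}\le C_p\sup_{r\ge0}\norm{\chi(\cdot)F(r\cdot)}_{H^s}
\]
for all bounded Borel $F$, then $s\ge d/2$. This supremum dominates the norm \eqref{eq1.1}, and $X,Y$ generate the four-dimensional Lie algebra of $G$. Hence $\varsigma(\calL)\ge2$.
\end{proof}

\begin{remark}\label{Rem5.1}
The proof of Lemma~\ref{Lem3.1} works for polynomials of any bounded degree. The argument therefore carries over to the model filiform group of dimension $n+2$, on which $X=\partial_x$ and $Y=\sum_{j=0}^n(x^j/j!)\,\partial_{y_j}$. Only exponents change. Put $\nu=n(n+1)/2$, so that $Q=n+2+\nu$, and use the frequency boxes $|\theta_j|\le h^j$, $1\le j\le n$. Then \eqref{eq3.1} holds with $h^{\nu/2}$. Lemma~\ref{Lem3.2} holds with $R^{n+1}$ in place of $R^3$ and with
\[
\Phi=\max_{0\le j\le n}\{|x|,\ |y_j|/A^j\},\qquad
\rho_{R,h}=\max_{0\le j\le n}\{h|x|,\ (h^j|y_j|/R)^{1/(j+1)}\}.
\]
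The unit ball of this gauge has measure $CR^{n+1}h^{-\nu-1}$, so \eqref{eq4.4} holds with $(n+1)/2$ in place of $3/2$. The threshold is again half the topological dimension.
\end{remark}

\end{document}
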